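\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\wc}{\overset{*}{\longrightarrow}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the asymptotic behavior of Faber polynomials for domains with cusps and multiple boundary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Faber polynomials $F_n$ of a continuum with piecewise analytic boundary, with no restriction on its angles, cusps or multiple points. In the interior $G$ of the continuum, $F_n$ is shown to be asymptotic to a nonzero rational function whose degree is bounded in terms of the number of corners alone. The only exceptional degrees are those for which an explicit arithmetic quantity $D_n$ is exponentially small. It follows that the zeros of $F_n$ tend to the equilibrium distribution along a sequence of degrees if and only if $D_n^{1/n}\to1$ along it. When $G$ is connected, the full sequence has this property unless the exterior map is analytic on the unit circle. This proves a conjecture of Mi\~na-D\'iaz. For connected $G$, a single singular analytic corner or cusp on $\partial G$ is in fact enough, whatever the rest of the boundary may be.
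\end{abstract}

\section{Introduction}

Let $\Omega$ be a simply connected neighborhood of $\infty$ with more than one boundary point. Let $\phi$ map $\Omega$ conformally onto $\{w:|w|>1\}$ with $\phi(\infty)=\infty$, and let $\psi$ be its inverse. We write
\[
\T:=\{w:|w|=1\},\qquad L:=\partial\Omega,\qquad G:=\C\setminus\overline\Omega .
\]
The Faber polynomial $F_n$ is obtained by discarding the negative powers of $z$ from the expansion of $\phi(z)^n$ at $\infty$. It is classical that
\begin{equation}\label{int}
F_n(z)=\frac1{2\pi i}\oint_{|w|=R}\frac{w^n\psi'(w)\,dw}{\psi(w)-z}
\end{equation}
for $R>1$ and $z$ inside the curve $|\phi|=R$, and that $F_n/\phi^n\to1$ uniformly on closed subsets of $\Omega$. Our subject is the behavior of $F_n$ in $G$, together with the question whether the normalized zero counting measures $\nu_n$ of the $F_n$ converge weak* to the equilibrium measure $\mu_L$ of $L$.

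By an \emph{edge} we mean a set $\gamma([0,1])$, where $\gamma$ is analytic and one-to-one on $[0,1]$ and $\gamma'\ne0$ on $(0,1)$. The derivative may vanish at the endpoints. Our only assumption is:
\begin{enumerate}
\item[\textbf{A:}] $L$ is a union of finitely many edges, any two of which have at most endpoints in common.
\end{enumerate}
The endpoints are called \emph{vertices}, and $V$ is the set of vertices. Near $v\in V$, an edge ending at $v$ has the polar form $v+\varrho e^{i\vartheta(\varrho)}$, where $\vartheta$ is a convergent series in a fractional power of $\varrho$. These edges cut a small disk about $v$ into sectors, each lying in $\Omega$ or in $G$. The map $\psi$ is continuous up to $\T$, and the preimages of $v$ correspond one-to-one to the sectors of $\Omega$ at $v$ (see \cite[Ch.~2]{Po}). Let $\omega_1,\dots,\omega_s\in\T$ be the preimages of all the vertices, and put
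\[
z_k:=\psi(\omega_k),\qquad I_v:=\{k:z_k=v\},\qquad r_v:=\#I_v .
\]
The sector corresponding to $\omega_k$ has an opening angle $\lambda_k\pi$, with $0\le\lambda_k\le2$. At every other point of $\T$, the map $\psi$ is analytic and $\psi'\ne0$.

For piecewise analytic Jordan curves without cusps, Gaier \cite{Ga} bounded $F_n$ in $G$ by a negative power of $n$. An asymptotic formula was then found by Mi\~na-D\'iaz \cite[Thm.~2.1]{MD}. He assumes that the arcs composing $L$ are regular up to their endpoints (his condition A.1, which gives A after subdividing the arcs). He also assumes that all $\lambda_k$ are positive and that the Lehman expansion of $\psi$ at some $\omega_k$ contains a nonintegral power or a logarithm (A.2). He proves that $F_n$, suitably normalized, then differs by $o(1)$ from a sum of simple fractions $c_k\omega_k^n/(z-z_k)$. When several $z_k$ coincide, these fractions can cancel, and the formula is then only an upper bound. Accordingly, $\nu_n\wc\mu_L$ is obtained in \cite{MD} under a third assumption (A.3), that the sum does not tend to zero along any subsequence. It is conjectured there that A.3 can be dispensed with if $G$ is connected \cite[Conj.~3.6]{MD}.

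The study of the zeros goes back to Ullman \cite{Ul}. Kuijlaars and Saff \cite{KS} showed that a \emph{subsequence} of $\{\nu_n\}$ tends to $\mu_L$ if $G$ is connected and $L$ is piecewise analytic with a singularity other than an outward cusp. Saff and Stylianopoulos \cite{SS} obtained the full sequence when each component of $G$ has a singularity of nonconvex type, such as an inward corner. Neither \cite{MD} nor \cite{SS} gives the full sequence for every disk with a radial segment attached (Example \ref{ex1}). More recent work on curves with corners \cite{MRW,St} concerns the values and norms of $F_n$ on $L$ itself.

Here we remove A.2 and A.3 and relax A.1 to A. We first extend the formula of \cite{MD} to all angles (Theorem \ref{first}). Our main result, Theorem \ref{main}, then determines how far the contributions of coinciding corners can cancel. It replaces the simple fractions by a rational function $S_n$ of bounded degree, and bounds $S_n$ from below for every large $n$. From it we derive a necessary and sufficient condition for $\nu_n\wc\mu_L$ along any sequence of degrees (Theorem \ref{zeros}), and the conjecture (Corollary \ref{conj}). Theorem \ref{local} is a local form of the conjecture that does not even require A.

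As in \cite{MD}, we begin by moving the contour in \eqref{int} onto radial slits. The new part of the work is the analysis of cancellation in Lemmas \ref{orbit}--\ref{key}.

The asymptotic formulas are stated in Section \ref{s2}. The results on zeros and three examples are in Section \ref{s3}. Section \ref{s4} describes $\psi$ near $\omega_k$, and Sections \ref{s5} and \ref{s6} contain the proofs.

\section{Asymptotic behavior of $F_n(z)$}\label{s2}

Assume A, and put
\[
\Psi_k(t):=\psi(\omega_ke^t)-z_k,\qquad \Re t>0 .
\]
The following facts are proved in Section \ref{s4}. For small $\delta\in(0,1)$, the function $\Psi_k$ continues analytically to the subset
\[
\Sigma_\delta:=\{t:0<|t|\le\delta,\ |\arg t|\le\pi\}
\]
of the Riemann surface of the logarithm. Its jump
\[
J_k(x):=\frac{\Psi_k(xe^{-i\pi})-\Psi_k(xe^{i\pi})}{2\pi i},\qquad 0<x\le\delta,
\]
vanishes identically if and only if $\psi$ is analytic at $\omega_k$. Otherwise we call $\omega_k$ \emph{singular}. If $\lambda_k>0$, then $\Psi_k(t)\sim A_kt^{\lambda_k}$ as $t\to0$, with $A_k\neq0$. If in addition $\omega_k$ is singular, then $J_k(x)\sim B_kx^{\Lambda_k}$ for some $B_k\ne0$ and $\Lambda_k>0$.

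If $\lambda_k=0$, let $e^{i\vartheta_k}$ be the direction in which the sector leaves $z_k$. The angular measure of its intersection with $|z-z_k|=\varrho$ is asymptotic to $b_k\varrho^{d_k}$ for some $b_k,d_k>0$. In this case we put
\[
A_k:=e^{i\vartheta_k}\Bigl(\frac{\pi}{b_kd_k}\Bigr)^{1/d_k}.
\]

Let $\Phi_n(z)$ be the sum of $w^n$ over all $w$ with $|w|\ge1$ and $\psi(w)=z$. Thus $\Phi_n=0$ in $G$ and $\Phi_n=\phi^n$ in $\Omega$. A compact set $E\subset\C$ is \emph{admissible} if it is contained in $G$, in $\Omega$, or in $L\setminus V$.

\begin{thm}\label{first}
Assume A and that some $\omega_k$ is singular. For each singular $\omega_k$ let
\[
\alpha_k(n):=\begin{cases}
A_k\,n^{-\lambda_k}/\Gamma(-\lambda_k),&\lambda_k\notin\{0,1,2\},\\[2pt]
B_k\,\Gamma(1+\Lambda_k)\,n^{-\Lambda_k},&\lambda_k\in\{1,2\},\\[2pt]
-(A_k/d_k)\,(\log n)^{-1-1/d_k},&\lambda_k=0 .
\end{cases}
\]
Then, uniformly on admissible sets,
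\[
F_n(z)=\Phi_n(z)+\sum_{\omega_k\ \mathrm{singular}}\omega_k^n\,\alpha_k(n)\Bigl(\frac1{z-z_k}+o(1)\Bigr).
\]
\end{thm}

\begin{rem}
Under A.1 and A.2, this is the formula of \cite{MD}, with the added information that the power of $\log n$ allowed for there never occurs. It is also asked in \cite{MD} whether a singular $\omega_k$ with $\lambda_k\in\{1,2\}$ must have logarithms in its Lehman expansion. Under A.1 it must, by Lemma \ref{corner}(c).
\end{rem}

We now describe the configurations in which exact cancellation is possible. A set $O\subset I_v$ of $q\ge1$ indices is a \emph{cycle} if there is a convergent power series $h$ such that
\begin{equation}\label{cycle}
\Psi_k(t)=h(\eta_kt^{1/q}),\qquad k\in O,
\end{equation}
where the $\eta_k$ run through all the $q$th roots of unity. In particular, $\{k\}$ is a cycle exactly when $\psi$ is analytic at $\omega_k$. The functions \eqref{cycle} are all the continuations of any one of them around $t=0$, so distinct cycles are disjoint. The vertex $v$ is \emph{cyclic} if $I_v$ is a union of cycles. Define
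\[
D_n(v):=\begin{cases}
\frac12\max\{|\omega_j^n-\omega_k^n|: j,k\in I_v\text{ in the same cycle}\},& v\text{ cyclic},\\
1,&\text{otherwise},
\end{cases}
\]
and $D_n:=\max_vD_n(v)$. Then $0\le D_n\le1$, and $D_n=1$ for all $n$ as soon as one vertex is not cyclic.

For $g$ analytic in a disk about $0$ containing $\Psi_k(\Sigma_\delta)$, let
\begin{equation}\label{T}
T_{k,n}[g]:=\frac n{2\pi i}\int_0^\delta e^{-nx}\bigl[g(\Psi_k(xe^{-i\pi}))-g(\Psi_k(xe^{i\pi}))\bigr]\,dx .
\end{equation}
The variable of $g$ is denoted by $\zeta$. A change of $\delta$ alters \eqref{T} by an exponentially small amount. Given positive integers $M_v$, we put
\[
a_{v,m}(n):=\sum_{k\in I_v}\omega_k^n\,T_{k,n}[\zeta^m],\qquad
S_n(z):=\sum_{v\in V}\sum_{m=1}^{M_v}\frac{a_{v,m}(n)}{m\,(z-v)^m},
\]
and $\|S_n\|:=\max\{|a_{v,m}(n)|:v\in V,\ 1\le m\le M_v\}$.

\begin{thm}\label{main}
There are absolute constants $1=M(1)\le M(2)\le\cdots$ with the following property. Assume A, fix a sufficiently small $\delta$, and let
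\begin{equation}\label{Mv}
M_v:=\begin{cases}2r_v-1,&\text{if }\lambda_k>0\text{ for all }k\in I_v,\\
M(j),&\text{if }\lambda_k=0\text{ for exactly }j\ge1\text{ indices }k\in I_v .\end{cases}
\end{equation}
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $n^{-C}D_n\le\|S_n\|\le D_n$ for all large $n$.
\item[(b)] For every admissible $E$ there is $\rho<1$ such that, uniformly on $E$,
\[
F_n(z)=\Phi_n(z)+S_n(z)+o(\|S_n\|)+O(\rho^n).
\]
\end{enumerate}
\end{thm}

Along any sequence with $D_n^{1/n}\to1$ we therefore have
\begin{equation}\label{norm}
F_n/\|S_n\|=S_n/\|S_n\|+o(1)\qquad\text{locally uniformly in }G,
\end{equation}
and no limit function of the right-hand side is identically zero.

\begin{rem}
For a Jordan curve all $M_v$ equal $1$. Example \ref{ex1} shows that $2r_v-1$ cannot be lowered for $r_v=2$. The numbers $M(j)$ with $j\ge2$ come from Hilbert's basis theorem, and we give no explicit values for them. When $D_n$ is exponentially small, the theorem says only that $F_n$ is exponentially small in $G$. This case includes all analytic Jordan curves, where finer information depends on the singularities of $\psi$ inside the unit disk.
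\end{rem}

\section{The zeros of $F_n(z)$}\label{s3}

If $G=\emptyset$, then $\nu_n\wc\mu_L$ by \cite{KS}. In this section we take $G\ne\emptyset$. Zeros are counted with multiplicity.

\begin{thm}\label{zeros}
Assume A. For an infinite set $\mathcal N\subset\mathbb N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\nu_n\wc\mu_L$ as $n\to\infty$, $n\in\mathcal N$;
\item[(ii)] $D_n^{1/n}\to1$ as $n\to\infty$, $n\in\mathcal N$;
\item[(iii)] for every compact $E\subset G$ and all large $n\in\mathcal N$, the polynomial $F_n$ has at most $\sum_vM_v-1$ zeros in $E$.
\end{enumerate}
\end{thm}

The bound in (iii) is less than $2s$ when no angle $\lambda_k$ is zero.

If some vertex is not cyclic, then (i)--(iii) hold for $\mathcal N=\mathbb N$. If all vertices are cyclic, consider the group generated by the quotients $\omega_j/\omega_k$ with $j,k$ in a common cycle. If it has finite order $N$, then (i)--(iii) hold exactly when $\mathcal N$ contains only finitely many multiples of $N$. If it is infinite, they hold for $\mathcal N=\{n:D_n\ge1/n\}$, which has density one by Weyl's equidistribution theorem.

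The next statement contains Conjecture 3.6 of \cite{MD}, since A.2 implies that $\psi$ has a singularity on $\T$.

\begin{cor}\label{conj}
Assume A and that $G$ is connected. If $\psi$ has a singularity on $\T$, then $D_n=1$ for all $n$. Hence \eqref{norm} and (iii) hold for the full sequence, and $\nu_n\wc\mu_L$ as $n\to\infty$. If $\psi$ is analytic on $\T$, then no subsequence of $\{\nu_n\}$ converges to $\mu_L$.
\end{cor}

For the convergence of $\nu_n$, regularity is needed at one point only. Say that $L$ is \emph{piecewise analytic at} $v$ if, near $v$, it coincides with a finite union of edges that end at $v$ and are otherwise disjoint. The sectors at $v$, the points $\omega_k$ with $k\in I_v$, and the cycles are then defined as before.

\begin{thm}\label{local}
Let $\Omega$ be as in the introduction, not necessarily satisfying A, and let $G$ be connected. Suppose that $L$ is piecewise analytic at a point $v\in\partial G$ and that $\psi$ is singular at some preimage of $v$. Then $F_n$ has $O(\log n)$ zeros in each compact subset of $G$, and $\nu_n\wc\mu_L$ as $n\to\infty$.
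\end{thm}

\begin{exa}\label{ex1}
For $0<\Theta<\pi$, the equation
\[
\psi+1/\psi+2=(w+1/w+2)/\cos^2(\Theta/2)
\]
defines the exterior map of the closed unit disk with a radial segment attached at $v=1$. Its only singular points on $\T$ are the two preimages $e^{\pm i\Theta}$ of $v$. There $\Psi_k$ is a power series in $t^{1/2}$, with $A_k=Ae^{\pm i\pi/4}$ and $A=2\sqrt{\tan(\Theta/2)}$. Termwise integration in \eqref{T} gives $a_{v,2}(n)=O(n^{-3/2})$ and
\[
a_{v,m}(n)=\frac{2A^m}{\Gamma(-m/2)\,n^{m/2}}\Bigl(\cos\bigl(n\Theta+\tfrac{m\pi}4\bigr)+O(1/n)\Bigr),\qquad m=1,3 .
\]
So A.3 fails whenever $\Theta/\pi$ is irrational, and also for $\Theta=\pi/4$. In the latter case, for $n\equiv1\pmod4$, every limit function of $n^{3/2}F_n$ has a triple pole at $v$. Corollary \ref{conj} applies for every $\Theta$.
\end{exa}

\begin{exa}
For $0<\theta<1$ let
\[
\phi(z)=\Bigl(\frac z\theta-1\Bigr)^{\theta}\Bigl(\frac z{1-\theta}+1\Bigr)^{1-\theta},\qquad \Omega=\{|\phi|>1\}.
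\]
The only critical point of $\log|\phi|$ is $0$, and $L$ is a figure eight with double point $0=\psi(e^{\pm i\pi\theta})$. The two functions $\Psi_k$ there are the two small solutions of
\[
\theta\log(1-\Psi/\theta)+(1-\theta)\log\bigl(1+\Psi/(1-\theta)\bigr)=t,
\]
so they form a cycle. Hence $D_n=|\sin\pi n\theta|$, and
\[
\nu_n\wc\mu_L\quad\Longleftrightarrow\quad|\sin\pi n\theta|^{1/n}\to1 .
\]
This holds for almost all $\theta$. It fails for rational $\theta$ and for a dense $G_\delta$ set of irrational $\theta$. So the arithmetic condition (ii) cannot be avoided.
\end{exa}

\begin{exa}
In Theorem \ref{local}, an isolated singularity of arbitrary type would not be enough. We use a gap series. Let $m_1$ be a large power of $2$, let $m_{j+1}=2^{m_j}$, and for $|z|\geq 1$ put
\[
u(z)=\sum_{j\ge1}\frac1{m_{j+1}}\log\Bigl(1-\frac{z^{-m_j^2}}{m_{j+1}}\Bigr),\qquad
\phi(z)=c\,z\Bigl(1-\frac1{2z}\Bigr)^{1/2}e^{u(z)} .
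\]
The function $u$ is $C^\infty$ in $|z|\ge1$, and its $C^2$ norm tends to $0$ as $m_1\to\infty$. For large $m_1$ we thus have $\Re(z\phi'/\phi)>0$, so $\phi$ is univalent in $|z|\ge1$. By symmetry and the nondegeneracy of the maximum of $|z-\frac12|$ on $\T$, the function $|\phi|$ attains its maximum over $\T$ only at $-1$. Choose $c>0$ so that $|\phi(-1)|=1$. Then $\Omega=\{|z|>1:|\phi(z)|>1\}$ is bounded by a $C^\infty$ Jordan curve that is analytic away from $-1$.

The partial sums of $u$ are analytic on $\T$, and its $j$th tail is a function of $z^{m_j^2}$. If $u$ were analytic at one point of $\T$, it would therefore be analytic at all of them. This is impossible, because the coefficient of $z^{-m_j^2}$ has modulus at least $4^{-m_j}$. So $\psi$ has exactly one singularity on $\T$.

For $n=m_{j+1}$ we have $\phi^n=P(z)(1+O(z^{-n^2}))$, where
\[
P(z)=c^nz^{n/2}\bigl(z-\tfrac12\bigr)^{n/2}\prod_{l\le j}\bigl(1-z^{-m_l^2}/m_{l+1}\bigr)^{n/m_{l+1}} .
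\]
This is a polynomial, since $\sum_l m_l^2/m_{l+1}\le1/2$. Hence $F_n=P$, and half of its zeros lie at $1/2\in G$.
\end{exa}

\section{Expansion of $\psi$ near $\omega_k$}\label{s4}

This section uses only that $L$ is piecewise analytic at $z_k$.

We need Lehman's theorem \cite[Thm.~1]{Le}. Let $Z$ map a half-disk $\{|t|<\delta,\ \Re t>0\}$ conformally, taking $0$ to $0$ and the two boundary radii onto regular analytic arcs that enclose an angle $\lambda\pi>0$. Then, in every finite sector of the logarithmic surface, the continuation of $Z$ has an asymptotic expansion in the functions $t^{l+j\lambda}(\log t)^m$, where $l,m\ge0$ and $j\ge1$. Each exponent occurs with finitely many $m$, and the leading term is $at^\lambda$ with $a\ne0$.

\begin{lem}\label{corner}
\begin{enumerate}
\item[(a)] In each finite sector of the logarithmic surface, $\Psi_k$ continues analytically and without zeros for small $|t|$, and tends to $0$ with $t$. Moreover, $|\Psi_k(xe^{\pm i\pi})|\sim|\Psi_k(x)|$ as $x\to0+$.
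\item[(b)] If $\lambda_k>0$, then in each such sector
\begin{equation}\label{exp}
\Psi_k(t)\sim A_kt^{\lambda_k}+\sum_{\beta>\lambda_k}t^\beta P_{k,\beta}(\log t),\qquad A_k\ne0,
\end{equation}
where the $P_{k,\beta}$ are polynomials and $\beta$ runs through a sequence tending to $\infty$.
\item[(c)] If \eqref{exp} is a formal power series in $t^{1/q}$, then it converges to $\Psi_k$ near $0$.
\item[(d)] $J_k\equiv0$ if and only if $\psi$ is analytic at $\omega_k$. If $J_k\not\equiv0$ and $\lambda_k>0$, then $J_k(x)\sim B_kx^{\Lambda_k}$ with $B_k\ne0$ and $\Lambda_k>0$.
\end{enumerate}
\end{lem}

\begin{proof}
We make the sides of the sector regular by taking a root, as in \cite{Ka}. The sides have parametrizations $z_k+x^{a_\pm}\gamma_\pm(x)$, with $\gamma_\pm$ analytic and $\gamma_\pm(0)\ne0$. Let $Q=2a_+a_-$ and $Z=\Psi_k^{1/Q}$. Then $Z$ maps the rays $\arg t=\pm\pi/2$, near $0$, into the curves $y\mapsto y\,\gamma_\pm(y^{Q/a_\pm})^{1/Q}$. These are regular analytic curves through $0$. Let $\mathcal R_\pm$ be the Schwarz reflections in them. They are anticonformal near $0$, and $|\mathcal R_\pm(\zeta)|\sim|\zeta|$. Repeated use of
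\[
Z(xe^{i(\pm\pi-\theta)})=\mathcal R_\pm\bigl(Z(xe^{i\theta})\bigr)
\]
proves (a). It also gives $Z(e^{2\pi i}t)=f(Z(t))$, where $f=\mathcal R_+\circ\mathcal R_-$ is analytic at $0$. Part (b) follows by raising Lehman's expansion of $Z$ to the power $Q$.

In the situation of (c), the expansion of $Z$ is a power series in $t^{1/N}$, where $N=qQ$. Hence
\[
f^{\circ N}(Z(t))-Z(t)=Z(e^{2\pi iN}t)-Z(t)
\]
vanishes faster than every power of $t$. The analytic germ $f^{\circ N}$ must then be the identity. So $Z$ is a bounded single-valued function of $t^{1/N}$, and (c) follows.

If $J_k\equiv0$, then $\Psi_k$ is single-valued and bounded, hence analytic at $0$. The converse is clear. Finally,
\[
2\pi iJ_k(x)=\mathcal R_-(Z(x))^Q-\mathcal R_+(Z(x))^Q
\]
is a convergent power series in $\overline{Z(x)}$ without constant term. Together with $Z(x)\sim ax^{\lambda_k/Q}$, this proves (d).
\end{proof}

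For $\lambda_k>0$, formula \eqref{exp} shows that the sector occupies the directions within $\lambda_k\pi/2$ of $\arg A_k$. Sectors at one vertex are disjoint. Hence \emph{the numbers $A_k$ with $k\in I_v$ and $\lambda_k>0$ have distinct arguments}.

For cusps between regular arcs, the behavior of $\Psi_k$ and the order of its derivatives were found by Kaiser and Lehner \cite[Thms.~C, D]{KL}, using work of Warschawski \cite{Wa}. We give a direct proof of the form needed here.

\begin{lem}\label{cusp}
Let $\lambda_k=0$ and $H(\sigma):=\Psi_k(e^\sigma)$. Then $H''/H'\to0$ as $\Re\sigma\to-\infty$, uniformly for $|\Im\sigma|\le\pi$. As $x\to0+$,
\[
\Psi_k(x)\sim A_k\Bigl(\log\frac1x\Bigr)^{-1/d_k},\qquad
-J_k(x)\sim x\Psi_k'(x)\sim\frac{A_k}{d_k}\Bigl(\log\frac1x\Bigr)^{-1-1/d_k}.
\]
\end{lem}

\begin{proof}
In the plane of $Z$, the cusp and its reflections in its two sides are disjoint near $0$, and all three are tangent to one ray. So $H$ is univalent in a half-strip $\Re\sigma<X_0$, $|\Im\sigma|<3\pi/2$, and $\arg H\to\vartheta_k$ uniformly there as $\Re\sigma\to-\infty$. Below, $X$ is real and tends to $-\infty$. The tangent directions of both sides tend to $e^{i\vartheta_k}$, so $\arg H'(X\pm i\pi/2)\to\vartheta_k$ modulo $2\pi$.

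The univalent functions $(H(X+\sigma)-H(X))/H'(X)$ form a normal family. Let $h$ be a limit function. It is univalent in $|\Im\sigma|<3\pi/2$, and $h'/|h'|$ has one and the same constant value on the two lines $\Im\sigma=\pm\pi/2$. Thus $h''/h'$ is real on these lines. It is bounded between them by Koebe's distortion theorem. By the Phragm\'en--Lindel\"of principle it is a real constant $\beta$. Then $h'=e^{\beta\sigma}$ and $e^{i\pi\beta}=1$, and univalence forces $\beta=0$. So $h(\sigma)=\sigma$, which proves that $H''/H'\to0$. It also gives $J_k(e^X)\sim-H'(X)$.

Since the harmonic function $\arg H$ tends to a constant, $H'/H\to0$ for $|\Im\sigma|\le\pi$. With $\varrho(X)=|H(X)|$, the preceding facts give
\[
(H'/H)(X+iy)\sim\varrho'/\varrho\qquad\text{uniformly for }|y|\le\pi .
\]
Let $\vartheta_\pm(\varrho)$ be the polar angles of the two sides, and let $\varrho_\pm=|H(X\pm i\pi/2)|$. Integration in $y$ yields
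\[
\vartheta_+(\varrho_+)-\vartheta_-(\varrho_-)\sim\pi\varrho'/\varrho,\qquad \log(\varrho_\pm/\varrho)=O(\varrho'/\varrho).
\]
Because $\varrho\,\vartheta_\pm'(\varrho)\to0$, we may replace $\varrho_\pm$ by $\varrho$ in the first relation. Hence $\pi\varrho'/\varrho\sim b_k\varrho^{d_k}$, and integration gives $\varrho^{-d_k}\sim b_kd_k|X|/\pi$. So $H(X)\sim A_k|X|^{-1/d_k}$ and $H'(X)\sim H(X)/(d_k|X|)$.
\end{proof}

\section{Proofs of the asymptotic results}\label{s5}

We use repeatedly the elementary relation
\begin{equation}\label{abel}
n\int_0^\delta e^{-nx}x^\beta\Bigl(\log\frac1x\Bigr)^{l}dx\sim\Gamma(1+\beta)\,n^{-\beta}(\log n)^l,\qquad\beta\ge0,\ l\in\mathbb R,
\end{equation}
and the identity $1/\Gamma(-\xi)=-\pi^{-1}\Gamma(1+\xi)\sin\pi\xi$. Let
\[
g_{z,v}(\zeta):=-\log\Bigl(1-\frac\zeta{z-v}\Bigr)=\sum_{m\ge1}\frac{\zeta^m}{m(z-v)^m}.
\]

\begin{lem}\label{rep}
If $E$ is admissible and $\delta$ is small enough, then uniformly on $E$,
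\[
F_n(z)=\Phi_n(z)+\sum_{k=1}^s\omega_k^n\,T_{k,n}[g_{z,z_k}]+O(e^{-\delta n}).
\]
\end{lem}

\begin{proof}
For small $\delta$, the map $\psi$ continues to $|w|\ge e^{-\delta}$ cut along the slits $\{\omega_ke^{-x}:0\le x\le\delta\}$. Each $w_0\in\T$ has a neighborhood (cut, if $w_0=\omega_k$) in which no point with $|w|<1$ is mapped into $E$. If $\psi(w_0)\notin E$, this holds by continuity. Otherwise it holds because $\psi$ is univalent near $w_0$ and maps an arc of $\T$ onto a neighborhood of $\psi(w_0)$ in $L$. Thus, for small $\delta$ and $z\in E$, all poles of the integrand of \eqref{int} in the cut region satisfy $|w|\ge1$. Their residues add up to $\Phi_n(z)$.

Move the contour onto the circle $|w|=e^{-\delta}$ and loops around the slits. The circle contributes $O(e^{-\delta n})$. With $w=\omega_ke^t$, the $k$th loop runs from $t=\delta e^{-i\pi}$ to $t=\delta e^{i\pi}$ and contributes
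\[
-\frac{\omega_k^n}{2\pi i}\int e^{nt}(g_{z,z_k}\circ\Psi_k)'(t)\,dt
=\frac{n\,\omega_k^n}{2\pi i}\int e^{nt}g_{z,z_k}(\Psi_k(t))\,dt+O(e^{-\delta n}).
\]
The last integrand is bounded near $t=0$. Collapsing the loop onto the slit gives \eqref{T}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{first}}]
For small $a,b$ we have
\[
g_{z,v}(a)-g_{z,v}(b)=(a-b)\bigl((z-v)^{-1}+O(|a|+|b|)\bigr).
\]
Therefore
\[
T_{k,n}[g_{z,z_k}]=n\int_0^\delta e^{-nx}J_k(x)\Bigl(\frac1{z-z_k}+O(|\Psi_k(x)|)\Bigr)dx .
\]
If $\lambda_k\notin\{0,1,2\}$, then $J_k(x)\sim-\pi^{-1}A_k\sin(\pi\lambda_k)\,x^{\lambda_k}$ by \eqref{exp}. In the other cases, $J_k$ is described by Lemmas \ref{corner}(d) and \ref{cusp}. Now apply \eqref{abel} and Lemma \ref{rep}.
\end{proof}

The next three lemmas concern one point $v$ and use only that $L$ is piecewise analytic at $v$. Fix $\epsilon>0$. Let $\mathcal G_M$ be the set of functions that are analytic and bounded by $1$ in $|\zeta|<\epsilon$ and have a zero of order greater than $M$ at $0$. We take $\delta$ sufficiently small in terms of $\epsilon$. By Section \ref{s4} and \eqref{abel},
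\begin{equation}\label{mom}
T_{k,n}[\zeta^m]=n^{-m\lambda_k}\Bigl(\frac{A_k^m}{\Gamma(-m\lambda_k)}+o(1)\Bigr)\qquad\text{if }\lambda_k>0,
\end{equation}
and, uniformly for $g\in\mathcal G_M$,
\begin{equation}\label{tail}
T_{k,n}[g]=\begin{cases}O\bigl(n^{-(M+1)\lambda_k}\bigr),&\lambda_k>0,\\[2pt]
O\bigl((\log n)^{-(M+1)/d_k}\bigr),&\lambda_k=0.\end{cases}
\end{equation}

Let $\lambda=p/q>0$ be in lowest terms. A set $O\subset I_v$ of $q$ indices is an \emph{orbit} if there is a number $A_O$ such that $\lambda_k=\lambda$ and $A_k=A_O\eta_k^p$ for $k\in O$, where the $\eta_k$ run through the $q$th roots of unity. Every cycle is an orbit. Indeed, if $h(u)=Au^p+\cdots$ in \eqref{cycle}, then $A_k=A\eta_k^p$, and since these numbers are distinct, $p$ and $q$ are coprime.

\begin{lem}\label{orbit}
Let $O$ be an orbit and $U_{O,n}:=\sum_{k\in O}T_{k,n}$. If $O$ is a cycle, then $U_{O,n}=0$. Otherwise there are $\tau_O>0$, an integer $l\ge0$, and a sequence $\chi_O\not\equiv0$ satisfying
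\[
\chi_O(m+q)=(-1)^pA_O^q\,\chi_O(m),
\]
such that, with $\kappa_O(n):=n^{-\tau_O}(-\log n)^l$,
\begin{align}
U_{O,n}[\zeta^m]&=n^{-m\lambda}\kappa_O(n)\bigl(m\,\Gamma(1+m\lambda+\tau_O)\,\chi_O(m)+o(1)\bigr),\qquad m\ge1,\label{o1}\\
U_{O,n}[g]&=o\bigl(n^{-M\lambda}|\kappa_O(n)|\bigr)\qquad\text{uniformly for }g\in\mathcal G_M .\label{o2}
\end{align}
\end{lem}

\begin{proof}
For analytic $h$ and $g$, the sum $\sum_kg(h(\eta_kt^{1/q}))$ is single-valued in $t$, so it has no jump. This settles the case of a cycle.

Suppose $O$ is not a cycle. Call an exponent $\beta$ \emph{regular} if there is a monomial $cu^j$, possibly zero, such that for every $k\in O$ the term of \eqref{exp} with exponent $\beta$ equals $c(\eta_kt^{1/q})^j$. The exponent $\lambda$ is regular. If all exponents were regular, Lemma \ref{corner}(c) would make $O$ a cycle. Let $\lambda+\tau$ be the first irregular exponent, and put $\tau_O=\tau$. Then
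\begin{equation}\label{dev}
\Psi_k(t)=h(\eta_kt^{1/q})+t^{\lambda+\tau}P_k(\log t)+o(|t|^{\lambda+\tau}),\qquad k\in O,
\end{equation}
with polynomials $P_k$ and $h(u)=A_Ou^p+\cdots$. Write $\beta_m=m\lambda+\tau$ and $Q_m=\sum_{k\in O}A_k^{m-1}P_k$. Then
\[
\sum_{k\in O}\Psi_k(t)^m=(\text{a polynomial in }t)+m\,t^{\beta_m}Q_m(\log t)+o(|t|^{\beta_m}).
\]
Consequently,
\begin{equation}\label{Qt}
U_{O,n}[\zeta^m]=mn\int_0^\delta e^{-nx}x^{\beta_m}\widetilde Q_m(\log x)\,dx+o(n^{-\beta_m}),
\end{equation}
where
\[
2\pi i\,\widetilde Q_m(X)=e^{-i\pi\beta_m}Q_m(X-i\pi)-e^{i\pi\beta_m}Q_m(X+i\pi).
\]
Note that $\widetilde Q_{m+q}=(-1)^pA_O^q\widetilde Q_m$.

We claim that not all $\widetilde Q_m$ vanish. If $\widetilde Q_m=0$ and $Q_m\ne0$, the leading coefficients show that $\beta_m$ is an integer. Then $Q_m$ is periodic, hence constant. At most one $m\in\{1,\dots,q\}$ has $\beta_m\in\mathbb Z$. Also, by Fourier inversion,
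\[
P_k=\frac1q\sum_{m=1}^qA_k^{1-m}Q_m .
\]
So if all $\widetilde Q_m$ vanish, then either all $P_k$ vanish, or $P_k=c\,\eta_k^{p(1-m)}$ for a constant $c$ and an $m$ with $\beta_m\in\mathbb Z$. In the second case, $j=q(\lambda+\tau)$ is an integer congruent to $p(1-m)$ modulo $q$, and $t^{\lambda+\tau}P_k=c(\eta_kt^{1/q})^j$. In both cases $\lambda+\tau$ is regular, a contradiction.

Let $l$ be the largest degree of the $\widetilde Q_m$, and let $\chi_O(m)$ be the coefficient of $X^l$ in $\widetilde Q_m$. Then \eqref{o1} follows from \eqref{Qt} and \eqref{abel}.

For $g\in\mathcal G_M$ we have $g'(\zeta)=O(|\zeta|^M)$ in $|\zeta|\le\epsilon/2$. By \eqref{dev}, there is a constant $C$ with
\[
g(\Psi_k(t))-g(h(\eta_kt^{1/q}))=O\bigl(|t|^{(M+1)\lambda+\tau}|\log t|^C\bigr).
\]
Summing over $k$ and using \eqref{abel} gives \eqref{o2}.
\end{proof}

We turn to the sectors of angle zero. Several of them can be tangent to one another, so different scales must be separated. For $k\in I_v$ with $\lambda_k=0$, put
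\[
\zeta_k:=\Psi_k(1/n),\qquad\varepsilon_k:=\Psi_k'(1/n)/n .
\]
By Lemma \ref{cusp}, both tend to $0$, and $|\varepsilon_k|$ is bounded below by a negative power of $\log n$. For a nonempty set $Y$ of such indices, let
\[
T_Y:=\sum_{k\in Y}\omega_k^nT_{k,n},\qquad\zeta_Y:=\zeta_{\min Y},\qquad
R_Y:=\max_{k\in Y}\bigl(|\zeta_k-\zeta_Y|+|\varepsilon_k|\bigr).
\]

\begin{lem}\label{cusps}
There are absolute constants $1=M(1)\le M(2)\le\cdots$, and a constant $C$ depending only on $\Omega$ and $v$, with the following property. Let $\#Y\le j$. Let $n\to\infty$ through any sequence, and let $R=R(n)\le1$ satisfy $R_Y=o(R)$. Put
\[
\mu_m:=T_Y\bigl[((\zeta-\zeta_Y)/R)^m\bigr],\qquad N:=\max_{m\le M(j)}|\mu_m| .
\]
Then $N\ge(\log n)^{-C}$ for large $n$, and $\mu_m=o(N)$ for each fixed $m>M(j)$.
\end{lem}

\begin{proof}
We begin with two facts. The $\Psi_k$ are univalent in $|t-1/n|<1/n$ and have disjoint images there. Koebe's quarter theorem therefore gives
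\begin{equation}\label{koebe}
|\zeta_k-\zeta_{k'}|\ge(|\varepsilon_k|+|\varepsilon_{k'}|)/4,\qquad k\ne k' .
\end{equation}
Next, for every $m$,
\begin{equation}\label{gamma}
T_{k,n}\bigl[((\zeta-\zeta_k)/\varepsilon_k)^m\bigr]\longrightarrow\frac{d^m}{d\xi^m}\frac1{\Gamma(-\xi)}\Big|_{\xi=0}.
\end{equation}
This is a computation familiar from singularity analysis \cite{FO}. With $h_n(\sigma)=(\Psi_k(e^\sigma/n)-\zeta_k)/\varepsilon_k$, the left side equals
\[
\frac1{2\pi i}\int_0^{n\delta}e^{-y}\bigl[h_n(\log y-i\pi)^m-h_n(\log y+i\pi)^m\bigr]dy .
\]
Decreasing $\delta$ changes this by $o(1)$. By Lemma \ref{cusp}, we may thus assume that $|h_n''/h_n'|\le1/(m+1)$ for $\Re\sigma\le\log (n\delta)$, $|\Im\sigma|\le\pi$. Then $|h_n(\sigma)|\le|\sigma|e^{|\sigma|/(m+1)}$ there. Also $h_n(\sigma)\to\sigma$, so dominated convergence applies. The limit is the $m$th derivative at $0$ of
\[
\frac1{2\pi i}\int_0^\infty e^{-y}y^\xi(e^{-i\pi\xi}-e^{i\pi\xi})\,dy=\frac1{\Gamma(-\xi)},
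\]
as asserted.

We now argue by induction on $j$. It suffices to show that every sequence of degrees has a subsequence on which the conclusion holds, with $C$ independent of the sequence. So we pass to subsequences freely. In particular, we assume that the limits
\[
u_k=\lim(\zeta_k-\zeta_Y)/R_Y,\qquad e_k=\lim\varepsilon_k/R_Y,\qquad k\in Y,
\]
exist. Split $Y$ into groups according to the value $u$ of $u_k$. To each group $Y'$ we attach a weight $W$, bounded below by a fixed negative power of $\log n$, and an entire function $f_{Y'}\not\equiv0$, such that
\[
W^{-1}\,T_{Y'}\bigl[((\zeta-\zeta_Y)/R_Y)^m\bigr]\longrightarrow f_{Y'}^{(m)}(0)\qquad\text{for all }m .
\]
There are two kinds of groups.
\begin{enumerate}
\item[1)] The group contains an index $k$ with $e_k\ne0$. Then $Y'=\{k\}$ by \eqref{koebe}. By \eqref{gamma} and the binomial formula, we can take $W=1$ and $f_{Y'}(\xi)=b\,e^{u\xi}/\Gamma(-e_k\xi)$, where $b=\lim\omega_k^n$.
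\item[2)] All $e_k$ in the group vanish. Then $R_{Y'}=o(R_Y)$, so $Y'\ne Y$, and the induction hypothesis applies to $Y'$ with $R=R_Y$. Let $W$ be the corresponding number $N$. The binomial formula gives $f_{Y'}(\xi)=P(\xi)e^{u\xi}$, where $P\ne0$ is a polynomial of degree at most $M(j-1)$.
\end{enumerate}
Let $W^*$ be the largest weight. Along a further subsequence,
\begin{equation}\label{mu}
\mu_m=W^*(R_Y/R)^m\bigl(f^{(m)}(0)+o(1)\bigr)\qquad\text{for all }m,
\end{equation}
where $f$ is a linear combination of the $f_{Y'}$ whose coefficients are not all zero.

We check that $f\not\equiv0$. Discard the terms with coefficient zero. If only terms of the second kind remain, the assertion is clear, since their exponents $u$ are distinct. Otherwise choose $\xi_0\in\T$ such that $\Re(e_k\xi_0)>0$ for some term of the first kind. We can also arrange that no nonzero $e_k\xi_0$ is real, and that $x\mapsto\Re(x\xi_0)$ is one-to-one on the set of values $e_k$ and on the set of values $u_k$. For $e_k\neq0$, Stirling's formula gives
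\[
-\log|\Gamma(-e_k\xi_0\varrho)|=\Re(e_k\xi_0)\,\varrho\log\varrho+O(\varrho),\qquad\varrho\to+\infty .
\]
On the ray $\xi=\varrho\xi_0$, the terms of the first kind with the largest $\Re(e_k\xi_0)$ therefore dominate all others. They have the same $e_k$, and among them the one with the largest $\Re(u\xi_0)$ dominates. So $f\not\equiv0$.

The function $f$ belongs to the family
\[
\sum_{l=1}^j\Bigl(P_l(\xi)+\frac{b_l}{\Gamma(-e_l\xi)}\Bigr)e^{u_l\xi},\qquad\deg P_l\le M(j-1),
\]
which depends only on $j$. In this family, each derivative at $0$ is a polynomial in the finitely many parameters $b_l,e_l,u_l$ and the coefficients of the $P_l$. By Hilbert's basis theorem, the ideal generated by all these polynomials is generated by those of order at most some $M(j)\ge M(j-1)$. Hence $f^{(m_0)}(0)\ne0$ for some $m_0\le M(j)$. When $j=1$, there is no group of the second kind and $f'(0)\ne0$, so we can take $M(1)=1$.

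Finally, $R_Y/R$ tends to $0$ and is bounded below by a fixed negative power of $\log n$. Both assertions of the lemma now follow from \eqref{mu}.
\end{proof}

\begin{lem}\label{key}
Let $M=M_v$ be given by \eqref{Mv}, and let $s_n:=\max_{1\le m\le M}|a_{v,m}(n)|$. There is a constant $C$ such that
\[
n^{-C}D_n(v)\le s_n\le D_n(v)
\]
for all large $n$. Moreover, $\sum_{k\in I_v}\omega_k^nT_{k,n}[g]=o(s_n)$ uniformly for $g\in\mathcal G_M$.
\end{lem}

\begin{proof}
Since $s_n\to0$, the upper bound needs proof only for cyclic $v$.

\smallskip
\noindent\emph{Case 1: some angle at $v$ is zero.} Then $v$ is not cyclic. Apply Lemma \ref{cusps} to $Y=\{k\in I_v:\lambda_k=0\}$ with $R=1$. Because $\zeta_Y\to0$, the binomial formula gives $T_Y[\zeta^m]=\mu_m+o(N)$ for every $m$. By \eqref{tail}, the indices outside $Y$ contribute a negative power of $n$, which is $o(N)$. Hence $s_n\sim N\ge(\log n)^{-C}$, and $a_{v,m}(n)=o(s_n)$ for each $m>M$. Split $g\in\mathcal G_M$ into its Taylor polynomial of a large fixed degree and a remainder. The polynomial contributes $o(s_n)$, and by \eqref{tail} so does the remainder.

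\smallskip
From now on all angles at $v$ are positive. Let $\lambda$ be the smallest $\lambda_k$ with $k\in I_v$, and let $I=\{k\in I_v:\lambda_k=\lambda\}$.

\smallskip
\noindent\emph{Case 2: the set $\{A_k:k\in I\}$ is not invariant under multiplication by $e^{2\pi i\lambda}$.} Then $v$ is not cyclic, since cycles are orbits. For unimodular $c_k$, consider
\[
2i\sin(\pi m\lambda)\sum_{k\in I}c_kA_k^m=\sum_{k\in I}c_k\bigl[(A_ke^{i\pi\lambda})^m-(A_ke^{-i\pi\lambda})^m\bigr].
\]
This is an exponential sum in $m$ with at most $2r_v$ distinct bases. Some base $A_ke^{i\pi\lambda}$ occurs only once, so not all coefficients vanish. The sum is zero at $m=0$. By Vandermonde's determinant, it is nonzero for some $m$ with $1\le m\le2r_v-1$. By compactness, the largest of these values has modulus bounded below, independently of the $c_k$. So \eqref{mom} gives $s_n\ge cn^{-M\lambda}$ with $c>0$, and \eqref{tail} completes this case.

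\smallskip
\noindent\emph{Case 3: that set is invariant.} Then $\lambda=p/q$ is rational and $I$ is a disjoint union of orbits. The sectors of one orbit are equally spaced and have total angle $p\pi$. So there are only three possibilities:
\begin{equation}\label{list}
\text{one orbit, }p=1;\qquad\text{two orbits, }p=1;\qquad\text{one orbit, }p=2 .
\end{equation}
None of them leaves room for a sector of angle greater than $\lambda\pi$, so $I=I_v$. If there are two orbits $O_1,O_2$, their sectors alternate, and therefore
\[
\theta:=(A_{O_2}/A_{O_1})^q<0 .
\]

For $k\in O$ write $\omega_k^n=\bar c_O+c_k$, where $\bar c_O$ is the mean of $\omega_k^n$ over the orbit $O$. Thus $\sum_{k\in O}c_k=0$. For a cycle $O$, put $\kappa_O=\tau_O=0$ and $\chi_O=0$. Let
\[
b_O:=\bar c_O\,\kappa_O(n),\qquad X_n:=\sum_k|c_k|+\sum_O|b_O| .
\]
By \eqref{mom} and Lemma \ref{orbit},
\begin{equation}\label{lin}
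\frac{n^{m\lambda}a_{v,m}(n)}{\Gamma(1+m\lambda)}=\sum_O\bigl(x_O(m)+y_O(m)\,w_O(m)\bigr)+o(X_n),
\end{equation}
where
\[
x_O(m)=-\frac{\sin\pi m\lambda}\pi\sum_{k\in O}c_kA_k^m,\qquad y_O(m)=b_O\chi_O(m),\qquad
w_O(m)=\frac{m\,\Gamma(1+m\lambda+\tau_O)}{\Gamma(1+m\lambda)} .
\]
Both $x_O$ and $y_O$ are multiplied by $(-1)^pA_O^q$ when $m$ increases by $q$. The sequence $w_O$ is positive and strictly increasing, because $\log\Gamma$ is convex.

Regard the sum in \eqref{lin} as a linear function of free variables $c_k$ and $b_O$, subject to $\sum_{k\in O}c_k=0$ for each orbit and $b_O=0$ for each cycle. We claim that \emph{if the sum vanishes for $1\le m\le2r_v-1$, then all the variables vanish}. To see this, we first show that $x_O(m)=y_O(m)=0$ for $1\le m\le q$.

For $m=q$ we have $x_O(q)=0$. With one orbit, the equation for $q$ gives $y_O(q)=0$. With two orbits, the equations for $q$ and $2q$ give $y_{O_1}(q)=y_{O_2}(q)=0$, since $\theta<0$ and $w_O>0$.

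Now let $m<q$. With one orbit, the equations for $m$ and $m+q$ give $x_O(m)=y_O(m)=0$, since $w_O(m)\ne w_O(m+q)$. With two orbits, put
\[
U_j=x_{O_1}(m)+y_{O_1}(m)w_{O_1}(m+jq),\qquad V_j=x_{O_2}(m)+y_{O_2}(m)w_{O_2}(m+jq).
\]
The equations say that $U_j=-\theta^jV_j$ for $j=0,1,2,3$. Taking real or imaginary parts, we may suppose that both sequences are real. Each is constant or strictly monotone, and they have the same zeros. Suppose they are not identically zero. If they have a zero, then two consecutive indices lie on the same side of it. If they have none, then each changes sign at most once in the three steps. In either case there is a $j$ with $U_jU_{j+1}>0$ and $V_jV_{j+1}>0$. This contradicts $U_jU_{j+1}=\theta^{2j+1}V_jV_{j+1}$. So both sequences vanish, and again $x_O(m)=y_O(m)=0$.

It follows that all $b_O$ vanish, and that $\sum_{k\in O}c_kA_k^m=0$ for $0\le m<q$. Hence all $c_k$ vanish, and the claim is proved.

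By the claim and \eqref{lin}, there are constants $c,C'>0$ such that
\[
c\,n^{-M\lambda}X_n\le s_n\le C'n^{-\lambda}X_n
\]
for large $n$. By \eqref{tail} and \eqref{o2}, every $g\in\mathcal G_M$ contributes $o(n^{-M\lambda}X_n)=o(s_n)$. If $v$ is cyclic, the orbits are its cycles, and $X_n=\sum_k|c_k|$ lies between two positive multiples of $D_n(v)$. If $v$ is not cyclic, some orbit $O$ is not a cycle. Since $|\bar c_O|+|c_k|\ge1$ for $k\in O$, we then have $X_n\ge|\kappa_O(n)|\ge n^{-\tau_O}$ for large $n$. This completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Part (a) follows from Lemma \ref{key} by taking the maximum over $v$. For (b), let $\epsilon=\frac12\operatorname{dist}(E,V)$. Decreasing $\delta$ changes the coefficients of $S_n$ by exponentially small amounts, so we may assume that Lemmas \ref{rep} and \ref{key} apply. For $z\in E$, the function $g_{z,v}$ minus its Taylor polynomial of degree $M_v$ lies in a fixed multiple of $\mathcal G_{M_v}$. In Lemma \ref{rep}, the Taylor polynomials produce $S_n(z)$, and the remainders produce $o(\|S_n\|)$.
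\end{proof}

\section{Proofs of the zero results}\label{s6}

Since $F_n/\phi^n\to1$ in $\Omega$, the zeros of the $F_n$ are uniformly bounded, and every weak* limit $\mu$ of $\{\nu_n\}$ is a probability measure on $G\cup L$ with
\[
\int\log|z-t|\,d\mu(t)=\log|\phi(z)/\phi'(\infty)|=\int\log|z-t|\,d\mu_L(t),\qquad z\in\Omega .
\]
By Carleson's unicity theorem \cite[Thm.~II.4.13]{ST}, two probability measures on $L=\partial\Omega$ with the same potential in $\Omega$ coincide. Hence, along any sequence of degrees, and without assuming A,
\begin{equation}\label{carl}
F_n\text{ has }o(n)\text{ zeros in each compact subset of }G\quad\Longrightarrow\quad\nu_n\wc\mu_L .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{zeros}}]
Assume (ii). By \eqref{norm}, every subsequence of $\{F_n/\|S_n\|\}_{n\in\mathcal N}$ has a further subsequence that converges locally uniformly in $G$ to a nonzero rational function. This function vanishes at $\infty$ and has at most $\sum_vM_v$ poles, so it has at most $\sum_vM_v-1$ finite zeros. Hurwitz's theorem gives (iii). By \eqref{carl}, (iii) implies (i).

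Assume (i), and let $B\subset G$ be a closed disk. We have
\[
\frac1n\log|F_n(z)|=\log|\phi'(\infty)|+\int\log|z-t|\,d\nu_n(t).
\]
With $\mu_L$ in place of $\nu_n$, the right side vanishes in $G$. The mean of $\log|z-t|$ over $z\in B$ is continuous in $t$. So the mean of $n^{-1}\log|F_n|$ over $B$ tends to $0$ along $\mathcal N$. On the other hand, $F_n=O(D_n+\rho^n)$ on $B$ by Theorem \ref{main}. This forces (ii).
\end{proof}

\begin{lem}\label{geom}
Let $G$ be connected, and let $L$ be piecewise analytic at $v\in\partial G$. If $v$ is cyclic, then $r_v=1$, and so $\psi$ is analytic at the preimage of $v$.
\end{lem}

\begin{proof}
Every edge borders $\Omega$. Hence each of the $r_v$ gaps between consecutive sectors of $\Omega$ at $v$ is either a single edge, which we call a slit, or a single sector of $G$. Suppose two gaps were sectors of $G$. Then a Jordan curve in $G\cup\{v\}$, passing through $v$ from one of them into the other, would separate $\Omega$. So \emph{exactly one gap is not a slit}.

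A cyclic $v$ falls under Case 3 of Lemma \ref{key}, so its cycles are as listed in \eqref{list}. Take $v=0$. The sides of the sectors of a cycle \eqref{cycle} are the images under $h$ of the $2q$ rays that form $\{u:\Re u^q=0\}$. All curves below are considered as germs at $0$.

\emph{One cycle, $p=1$.} Every gap has positive angle. So no gap is a slit, and $r_v=1$.

\emph{Two cycles, $p=1$.} Each gap lies between curves $h_1(\ell_1)$ and $h_2(\ell_2)$, where $h_1,h_2$ are conformal at $0$ and $\ell_1,\ell_2$ are rays. The opposite gap lies between $h_1(-\ell_1)$ and $h_2(-\ell_2)$. If the first two curves coincide, so do the last two, by the identity theorem. The number of gaps that are not slits is therefore even, which is impossible.

\emph{One cycle, $p=2$.} Here $q=r_v$ is odd. Suppose $q\ge3$. Since $h$ has a double zero, there is an analytic involution $f(u)=-u+\cdots$ with $h\circ f=h$. Each gap lies between $h(\ell)$ and $h(-\ell)$ for a ray $\ell$. It is a slit if and only if $f$ preserves the line containing $\ell$. Thus $f$ preserves all but one of the $q$ lines, and in particular two lines at angle $\pi/q$. It then commutes with the reflections in these two lines, hence with the rotation by $2\pi/q$. Because $q$ is odd, this rotation permutes the $q$ lines transitively. So $f$ preserves all of them, a contradiction.
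\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{conj}}]
Suppose all vertices are cyclic. By Lemma \ref{geom}, at each vertex on $\partial G$ there is just one sector of $\Omega$ and one sector of $G$. At any other point of $\partial G$, an edge has $\Omega$ on one side and $G$ on the other. So $\overline G$ is relatively open and closed in the connected set $\C\setminus\Omega$, and the two sets coincide. Every vertex then lies on $\partial G$, and by Lemma \ref{geom} the map $\psi$ is analytic on $\T$.

Thus, if $\psi$ has a singularity on $\T$, some vertex is not cyclic, and $D_n=1$. If $\psi$ is analytic on $\T$, every index is a cycle by itself, and $D_n=0$. Both assertions now follow from Theorems \ref{main} and \ref{zeros}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{local}}]
By Lemma \ref{geom}, $v$ is not cyclic. For $z\in G$ we use \eqref{int} with $R=e^{1/n}$. On this circle $|w^n|=e$, and $\psi'=O(n)$ by Cauchy's estimate. In particular, $F_n=O(n)$ on compact subsets of $G$.

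Fix $\delta$ so small that the sets $\{\omega_ke^t:|t|\le\delta\}$, $k\in I_v$, are disjoint, and that each $\Psi_k$ is analytic and zero-free on $\Sigma_\delta$. Inside each of these sets, replace the circle by the two arcs $|t|=\delta$, $\Re t\le1/n$, and a loop around the slit $[-\delta,0]$. Let $\mathcal C_n$ be the new contour without the loops.

For $|w|>1$, the point $\psi(w)$ can approach $v$ only if $w$ approaches one of the $\omega_k$. So there is a small $\epsilon>0$, independent of $n$, such that $|\psi-v|\ge4\epsilon$ on $\mathcal C_n$. The part $K_n(z)$ of the integral taken over $\mathcal C_n$ is therefore analytic and $O(n)$ in $|z-v|<3\epsilon$.

Form the $T_{k,n}$ with a cutoff $\delta'<\delta$ so small that Lemma \ref{key} applies and $|\Psi_k|\le\epsilon/2$ on $\Sigma_{\delta'}$. The function
\[
R_n(z):=K_n(z)+\sum_{k\in I_v}\omega_k^n\,T_{k,n}[g_{z,v}]
\]
is analytic and $O(n)$ in the annulus $\epsilon<|z-v|<3\epsilon$. Its Laurent coefficient of $(z-v)^{-m}$ is $a_{v,m}(n)/m$. By Lemma \ref{key}, there is a constant $C_1$ such that, for large $n$,
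\begin{equation}\label{low}
\max_{|z-v|=2\epsilon}|R_n(z)|\ge n^{-C_1}.
\end{equation}

Choose a closed disk $B\subset G$ inside the annulus that misses the finitely many curves $v+\Psi_k(xe^{\pm i\pi})$, $0<x\le\delta$. For $z\in B$, the poles crossed in deforming the contour are the solutions $t\in\Sigma_\delta$ of $\Psi_k(t)=z-v$. Since $B\cap\overline\Omega=\emptyset$, they lie in a fixed compact subset of $\{\Re t<0\}$. By the argument principle, their number does not depend on $z\in B$. So their residues are exponentially small. The integrals over the parts $[-\delta,-\delta']$ of the slits are exponentially small as well. Integrating by parts as in Lemma \ref{rep}, we obtain $F_n=R_n+O(\rho^n)$ on $B$, with $\rho<1$.

The two-constants theorem in the annulus gives a $\theta\in(0,1)$, independent of $n$, such that the left side of \eqref{low} is $O\bigl(n^{1-\theta}\max_B|R_n|^\theta\bigr)$. Hence there is a constant $C_2$ with $\max_B|F_n|\ge n^{-C_2}$ for large $n$.

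Let $E\subset G$ be compact. The domain $G$ is simply connected, so there is a Jordan domain $G'\supset B\cup E$ whose closure lies in $G$. Map $G'$ conformally onto the unit disk, and divide $F_n$ by the Blaschke product formed with its $Z_n$ zeros in $E$. The maximum principle gives $\max_B|F_n|=O(n\kappa^{Z_n})$, where $\kappa<1$ depends only on $B$, $E$ and $G'$. Therefore $Z_n=O(\log n)$, and \eqref{carl} completes the proof.
\end{proof}

\end{document}
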